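# Mordell–Weil groups over cyclotomic towers of non-abelian number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Mazur's finite generation conjecture, at all primes $p$ simultaneously, for a class of abelian varieties defined by conditions at one auxiliary prime $\ell$. The base field may be any $\ell$-extension of an abelian field. Nothing is assumed about the rank or the reduction at $p$. The class contains a two-parameter family of elliptic curves over $\mathbb Q$, for which the conjecture follows over every tower of quadratic extensions. It also contains curves over imaginary quadratic fields that are neither CM curves nor $\mathbb Q$-curves.

## 1. Introduction

Let $A$ be an abelian variety over a number field $F$. The Iwasawa theory of $A$ grew out of the following prediction of Mazur [M].

**Conjecture.** *For every prime $p$, the group of points of $A$ over the cyclotomic $\mathbb Z_p$-extension of $F$ is finitely generated.*

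The theorems of Kato [K] and Rohrlich [Ro] prove this for all $p$ when $A$ is a quotient of a modular Jacobian over $\mathbb Q$ and $F/\mathbb Q$ is abelian. In general the required non-vanishing of twisted $L$-values is unknown, even for an elliptic curve over $\mathbb Q$ and a non-Galois cubic field.

The other known criteria treat one prime at a time. Mazur's control theorem applies if $p$ is good ordinary and the $p^\infty$-Selmer group over $F$ is finite. Hachimori and Matsuno [HM] go up a $p$-extension when the $\mu$-invariant vanishes. Lei and Ponsinet [LP] give conditional results at supersingular primes.

We do not prove the conjecture in general. We prove it for all $p$ under hypotheses at a single prime $\ell$. Call a number field **$\ell$-admissible** if the Galois group of its Galois closure has an $\ell$-group as commutator subgroup. Examples are:

- for $\ell=2$, all towers of quadratic extensions and all quartic fields whose group is not $S_4$;
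- for $\ell=3$, all cubic fields;
- for any $\ell$, the fields $\mathbb Q(\mu_{\ell^n},m^{1/\ell^n})$ and the dihedral fields of degree $2\ell^n$.

We assume that $A[\ell]$ is rational over an $\ell$-admissible field, and that the canonical subgroups at complex conjugate primes above $\ell$ are transversal. The precise conditions are (a) and (b) in Section 5. Then $A(F(\mu_{N^\infty}))$ is finitely generated for every $N$ and every $\ell$-admissible field of definition $F$. There is a companion result for totally real fields. In particular the conjecture holds, for all $p$, in the following cases.

1. The curve is $y^2+xy=x^3+ax^2+bx$ with $a,b\in\mathbb Z$ and $64b>(4a+1)^2$, and $F$ is any $2$-admissible field.
2. The curve lies in an explicit $\ell$-adically open family over an imaginary quadratic field $k$ in which $\ell\in\{2,3\}$ splits, and $F\supseteq k$ is $\ell$-admissible. Infinitely many of these curves are not isogenous to their conjugates.
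3. The curve is a quadratic twist, of suitable sign, of any elliptic curve over $\mathbb Q$ that has a $3$-isogeny and is semistable at $3$, and $F$ is any totally real cubic field.

We know of no earlier result covering all $p$ over these fields. In case 2 this is so even for $F=k$.

The proof has two parts. First we bound an $\ell$-descent over a cyclotomic field by its class group. Transversality is what removes the contribution of the units. Then we go up an $\ell$-extension, using that its Artin representations become unipotent modulo $\ell$. The class groups are controlled by theorems of Ferrero–Washington [FW], Washington [W] and Friedman [Fr].

Several ideas have precedents. For $p=\ell$ and $F=\mathbb Q$, the totally real argument is Greenberg's [G, Props. 5.10 and 5.14]; see also [GV]. The ascent in $\ell$-extensions goes back to Iwasawa [I]. Coates and Sujatha [CS] bound *fine* Selmer groups by class groups, and Kundu and Lei [KL] do so for $\ell\ne p$. Fine Selmer groups do not bound the rank, so we have to treat the full Selmer group.

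## 2. Basic notations

We fix $\ell$ and say *admissible* for $\ell$-admissible. A number field is admissible exactly when it lies in the maximal pro-$\ell$ extension of $\mathbb Q^{\rm ab}$. So admissibility is preserved by composita, Galois closures and cyclic extensions of degree $\ell$. All dimensions are over $\mathbb F_\ell$.

Let $S$ be a finite set of rational primes containing $\ell$. For a number field $K$, let $s(K)$ be the number of its primes above $S$, and put
$$r(K)=\dim \mathrm{Cl}(K)[\ell],\qquad b(K)=1+r(K)+s(K).$$
We write $G_S(K)$ for the Galois group of the maximal extension of $K$ unramified outside $S\cup\{\infty\}$. If $K$ is totally real, $G_S^+(K)$ is the group of the maximal totally real subextension. If $K$ is a CM field, $K^+$ is its maximal real subfield and $\bar v$ is the complex conjugate of a prime $v$.

Let $M$ be a finite $\mathbb F_\ell$-vector space with trivial Galois action. Let $C=(C_v)_{v\mid\ell}$ be a family of subspaces of $M$, indexed by the primes of $K$ above $\ell$. We define
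$$U(K,M,C)=\{c\in\mathrm{Hom}(G_S(K),M): c(D_v)\subseteq C_v\text{ for all }v\mid\ell\},$$
where $D_v$ is a decomposition group. Over an extension of $K$ we use the same letter for the family $C_w=C_v$, $w\mid v$. For a subspace $M'\subseteq M$ there is an exact sequence
$$0\to U(K,M',C\cap M')\to U(K,M,C)\to U(K,M/M',(C+M')/M').\tag{1}$$

Let $A$ be an abelian variety of dimension $g$ over a number field, and $w$ a place of $\overline{\mathbb Q}$ above $\ell$. The **canonical subgroup** $A[\ell]_w^0$ consists of the points of $A[\ell]$ that reduce to zero on a semistable model at $w$. It does not change when the base field is extended.

We write $\mathrm{Sel}_\phi$ for the Selmer group of an isogeny $\phi$. For a Galois extension $L'/L$, the kernel of $\mathrm{Sel}_\ell(A/L)\to\mathrm{Sel}_\ell(A/L')$ lies in $H^1(\mathrm{Gal}(L'/L),A(L')[\ell])$. Its dimension is therefore at most $2g$ times the number of generators of $\mathrm{Gal}(L'/L)$. The same bound holds for any isogeny whose kernel is killed by $\ell$.

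## 3. Cyclotomic towers

We use three known theorems.

- **Ferrero–Washington [FW].** The $\ell$-rank of the class group is bounded in the cyclotomic $\mathbb Z_\ell$-extension of an abelian field.
- **Friedman [Fr].** Let $k$ be abelian and let $p_1=\ell,p_2,\dots,p_t$ be distinct primes. Consider the layer of degree $\prod p_i^{n_i}$ in the compositum of the cyclotomic $\mathbb Z_{p_i}$-extensions of $k$. When all $n_i$ are large, its class number has $\ell$-adic valuation $\lambda n_1+\nu$, with $\lambda$ and $\nu$ constant.
- **Ribet [Ri].** An abelian variety over a number field $F$ has finitely many torsion points over $F\mathbb Q^{\rm ab}$.

**Lemma 1.** *Let $N$ be divisible by $4\ell$, let $R$ be the product of the primes dividing $N$, and put $K_n=\mathbb Q(\mu_{NR^n})$. Then $b(K_n)$ is bounded.*

**Proof.** A prime $q$ generates an open subgroup of $\prod_{p\mid N,\,p\ne q}\mathbb Z_p^\times$, topologically. So it is finitely decomposed in $\mathbb Q(\mu_{N^\infty})$, and $s(K_n)$ is bounded.

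Apply Friedman's theorem to $k=\mathbb Q(\mu_N)$. Let $k_{n,m}$ be the layer with $n_1=n$ and all other exponents equal to $m$, so that $K_n=k_{n,n}$. Fix a large $m$. For $n\ge m$, the $\ell$-class groups of $k_{n,m}$ and $K_n$ have the same order. The first injects into the second, because $[K_n:k_{n,m}]$ is prime to $\ell$. Hence $r(K_n)=r(k_{n,m})$, which is bounded by [FW]. ∎

**Lemma 2.** *Let $L_1\subseteq L_2\subseteq\cdots$ be finite extensions of $F$ inside $F\mathbb Q^{\rm ab}$, with union $L_\infty$. If $\dim\mathrm{Sel}_\ell(A/L_n)$ is bounded, then $A(L_\infty)$ is finitely generated.*

**Proof.** The rank of $A(L_n)$ is bounded, so it is constant from some index $m$ on. Let $t$ be the order of the torsion subgroup of $A(L_\infty)$, which is finite by [Ri]. Every $P\in A(L_\infty)$ has a nonzero multiple in $A(L_m)$. So $\sigma P-P$ is torsion for all $\sigma\in\mathrm{Gal}(L_\infty/L_m)$, and $tP\in A(L_m)$. Thus multiplication by $t$ maps $A(L_\infty)$ into $A(L_m)$ with finite kernel. ∎

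## 4. Towards the Selmer bound

### 4.1 The CM case

Let $K$ be a CM field containing $\mu_\ell$, and put
$$V=\{x\in K^\times/K^{\times\ell}:\ \mathrm{ord}_{\mathfrak q}(x)\equiv0 \bmod \ell\ \text{ for all }\mathfrak q\text{ not above }S\}.$$
After a choice of generator of $\mu_\ell$, Kummer theory identifies $\mathrm{Hom}(G_S(K),M)$ with $V\otimes M$. Let $V_0\subseteq V$ be the image of the units of $K^+$. Then
$$\dim V/V_0\le s(K)+r(K)+1=b(K).\tag{2}$$
Indeed, the classes whose valuations are all divisible by $\ell$ have codimension at most $s(K)$ in $V$. Modulo units, they inject into $\mathrm{Cl}(K)[\ell]$. Finally $\mathcal O_K^\times/\mathcal O_{K^+}^\times$ is cyclic, since $u\mapsto u/\bar u$ embeds it in the roots of unity of $K$.

The space $V_0$ has dimension about $[K:\mathbb Q]/2$. The next proposition shows that transversal local conditions eliminate nearly all of it.

**Proposition 1.** *If $C_v\cap C_{\bar v}=0$ for every $v\mid\ell$, then*
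$$\dim U(K,M,C)\le 2\,b(K)\dim M.$$

**Proof.** By (2), it is enough to show that $U(K,M,C)\cap(V_0\otimes M)$ has dimension at most $r(K)\dim M$. Let $c$ lie in this intersection. For $\lambda\in M^*$ put $x_\lambda=(1\otimes\lambda)(c)\in V_0$.

The condition at $v$ says that $x_\lambda$ is an $\ell$-th power in $K_v$ for all $\lambda\in C_v^\perp$. The condition at $\bar v$ says that $x_\lambda$ is an $\ell$-th power in $K_{\bar v}$ for all $\lambda\in C_{\bar v}^\perp$. But $x_\lambda$ is represented by an element of $K^+$, so it is an $\ell$-th power at $v$ if and only if it is one at $\bar v$. By hypothesis
$$C_v^\perp+C_{\bar v}^\perp=M^*.$$
Hence every $x_\lambda$ is an $\ell$-th power at every prime above $\ell$.

Since $x_\lambda$ is a unit and $K$ is totally complex, $K(x_\lambda^{1/\ell})/K$ is everywhere unramified. By class field theory $c\in\mathrm{Hom}(\mathrm{Cl}(K),M)$, which has dimension $r(K)\dim M$. ∎

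### 4.2 The totally real case

**Proposition 2.** *For $K$ as above, $\dim\mathrm{Hom}(G_S^+(K^+),\mathbb F_\ell)\le 2\,b(K)$.*

**Proof.** Let $\ell$ be odd. Restriction to $K$ is injective. Complex conjugation inverts $\mu_\ell$, so the image consists of classes $x\in V$ with $\bar x=x^{-1}$. This eigenspace meets $V_0$ trivially, and (2) applies.

Let $\ell=2$, and let $r^+$ be the $2$-rank of the narrow class group of $K^+$. A quadratic extension of $K^+$ that is unramified at all finite primes becomes everywhere unramified over $K$. Hence $r^+\le r(K)+1$.

Our homomorphisms correspond to totally positive square classes in $K^+$ with even valuation outside $S$. Those represented by units have codimension at most $s(K)+r^+$. The totally positive units modulo squares form a group of the same order as the kernel of the map from the narrow class group to the class group. This kernel is killed by $2$, so its dimension is at most $r^+$. The total is at most $s(K)+2r(K)+2$. ∎

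### 4.3 Going up an $\ell$-extension

**Proposition 3.** *Let $L/K$ be a Galois extension of number fields, unramified outside $S\cup\{\infty\}$, whose group $G$ is an $\ell$-group. Let $M$ and $C$ be given over $K$. There is a constant $\gamma$, depending only on $|G|$ and $\dim M$, such that*
$$\dim U(L,M,C)\le \gamma\,\bigl(\dim U(K,M,C)+s(K)+1\bigr).$$
*If $L$ is totally real, then also*
$$\dim\mathrm{Hom}(G_S^+(L),M)\le\gamma\,\bigl(\dim\mathrm{Hom}(G_S^+(K),M)+1\bigr).$$

**Proof.** The ring $\mathbb F_\ell[G]$ is local. Nakayama's lemma, applied to the dual, gives $\dim X\le|G|\dim X^G$ for every finite $\mathbb F_\ell[G]$-module $X$. The space $U(L,M,C)$ is $G$-stable because $C$ comes from $K$. So it suffices to bound its invariants.

Let $U'$ be the space of those $c\in\mathrm{Hom}(G_S(K),M)$ whose restriction lies in $U(L,M,C)$. By inflation–restriction, the cokernel of $U'\to U(L,M,C)^G$ embeds in $H^2(G,M)$.

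For $c\in U'$ and $v\mid\ell$, the induced map $D_v\to M/C_v$ factors through a decomposition group $G_v\subseteq G$. So there is an exact sequence
$$0\to U(K,M,C)\to U'\to\bigoplus_{v\mid\ell}\mathrm{Hom}(G_v,M/C_v).$$
This gives the first inequality. The second follows by the same argument with $G_S^+$ in place of $G_S$ and no local conditions. ∎

## 5. Selmer groups and Mordell–Weil groups

We first compare the Kummer conditions at $\ell$ with the conditions of Section 4.

**Lemma 3.** *Let $L_w/\mathbb Q_\ell$ be a finite extension over which $A[\ell]$ is rational. The image of the Kummer map*
$$A(L_w)\to\mathrm{Hom}\bigl(G_{L_w},A[\ell]/A[\ell]_w^0\bigr)$$
*has dimension bounded in terms of $g$ alone.*

**Proof.** Choose $n\in\{3,5\}$ different from $\ell$. Then $A$ is semistable over $L'=L_w(A[n])$. The degree of $L'/L_w$ is bounded in terms of $g$, and hence so is the dimension of the kernel of restriction to $L'$. We may therefore assume that $A$ is semistable over $L_w$.

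The formal group $\hat A$ then has finite height. So $\hat A(\overline{L_w})$ is $\ell$-divisible, and its $\ell$-torsion is $A[\ell]_w^0$. It follows that the map in question kills $\hat A(L_w)$.

The quotient $A(L_w)/\hat A(L_w)$ is the group of rational points of the special fibre of the Néron model. Its toric part has order prime to $\ell$, its abelian part has $\ell$-rank at most $g$, and the component group has at most $g$ generators. So this quotient has $\ell$-rank at most $2g$. ∎

**The hypotheses.** Let $A$ be defined over a number field $F_0$. We assume the following.

**(a)** The field $F_0(A[\ell])$ is admissible.

**(b)** There are an imaginary abelian field $k$ and subspaces $0=W_0\subseteq\dots\subseteq W_m=A[\ell]$ with this property. For a prime $v\mid\ell$ of $k$, let $C_{v,i}\subseteq W_i/W_{i-1}$ be the sum of the images of $A[\ell]^0_w\cap W_i$, over all places $w$ of $\overline{\mathbb Q}$ above $v$. Then
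$$C_{v,i}\cap C_{\bar v,i}=0\qquad\text{for all }v\text{ and }i.$$

**Theorem 1.** *Assume (a) and (b), and let $F\supseteq F_0$ be admissible. There are an abelian field $k_0$, a finite set $S$ and a constant $\gamma$ such that*
$$\dim\mathrm{Sel}_\ell(A/FK)\le\gamma\, b(K)$$
*for every abelian number field $K\supseteq k_0$.*

**Proof.** By the bound on restriction kernels in Section 2, we may enlarge $F$. So assume that $F$ is Galois over $\mathbb Q$ and contains $k$, $\mu_{4\ell}$ and $F_0(A[\ell])$. Let $k_0$ be its maximal abelian subfield. Then $G=\mathrm{Gal}(F/k_0)$ is an $\ell$-group. Let $S$ consist of $\ell$, the primes ramified in $F$, and the primes below those of bad reduction.

Let $K\supseteq k_0$ be abelian and put $L=FK$. Then $K$ is a CM field containing $\mu_\ell$. The extension $L/K$ has group $G$ and is unramified outside $S$. In what follows, implied constants do not depend on $K$.

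Since $A[\ell]$ is rational over $L$, the Selmer group is a subspace of $\mathrm{Hom}(G_S(L),A[\ell])$. For the same reason $A[\ell]_w^0$ depends only on the prime of $L$ below $w$. By Lemma 3,
$$\dim\mathrm{Sel}_\ell(A/L)\le\dim U\bigl(L,A[\ell],(A[\ell]_w^0)_w\bigr)+O(s(K)).$$
Apply (1) repeatedly to the filtration $W_i$, and enlarge the local conditions on each graded piece to the $C_{v,i}$. This gives
$$\dim U\bigl(L,A[\ell],(A[\ell]_w^0)_w\bigr)\le\sum_i\dim U\bigl(L,W_i/W_{i-1},(C_{v,i})_v\bigr).$$
Each family $(C_{v,i})_v$ comes from $k$, hence from $K$, and satisfies the hypothesis of Proposition 1. By Propositions 1 and 3, each term on the right is $O(b(K))$. ∎

Over totally real fields a parity condition takes the place of (b).

**(b′)** The field $F_0$ is totally real, and there is an $F_0$-isogeny $\phi:A\to B$ with kernel $\Phi\subseteq A[\ell]$ such that:

- $A[\ell]_w^0\subseteq\Phi$ for every $w\mid\ell$;
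- at every real place of $F_0$, the points of $\Phi$ are real and $\phi:A(\mathbb R)\to B(\mathbb R)$ is onto.

The surjectivity is automatic when $\ell$ is odd.

**Theorem 2.** *Assume (a) and (b′), and let $F\supseteq F_0$ be admissible and totally real. There are an imaginary abelian field $k_0$, a finite set $S$ and a constant $\gamma$ such that*
$$\dim\mathrm{Sel}_\ell(A/FK^+)\le\gamma\, b(K)$$
*for every abelian number field $K\supseteq k_0$.*

**Proof.** The field $F(\Phi)$ is admissible and totally real. We may therefore assume that $F/\mathbb Q$ is Galois and that the points of $\Phi$ are rational over $F$. Let $F'$ be the Galois closure of $F(A[\ell],\mu_{4\ell})$, and let $k_0$ be its maximal abelian subfield. Choose $S$ for $F'$ as in the previous proof, and put $L=FK^+$.

Let $\psi:B\to A$ be the isogeny with $\psi\phi=\ell$. Its kernel is $A[\ell]/\Phi$, and the sequence
$$\mathrm{Sel}_\phi(A/L)\to\mathrm{Sel}_\ell(A/L)\to\mathrm{Sel}_\psi(B/L)$$
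is exact. We bound the two outer terms.

Classes in $\mathrm{Sel}_\phi(A/L)$ are trivial at the real places, since $\phi$ is onto on real points. So they lie in $\mathrm{Hom}(G_S^+(L),\Phi)$. The extension $L/K^+$ is a Galois $\ell$-extension of bounded degree, unramified outside $S$. Propositions 2 and 3 give $\dim\mathrm{Sel}_\phi(A/L)=O(b(K))$.

Restrict $\mathrm{Sel}_\psi(B/L)$ to $F'K$; the kernel has bounded dimension. The local Kummer map for $\psi$ is the Kummer map for $\ell$ followed by $A[\ell]\to A[\ell]/\Phi$. As $\Phi$ contains every $A[\ell]_w^0$, Lemma 3 gives
$$\dim\mathrm{Sel}_\psi(B/F'K)\le\dim U(F'K,A[\ell]/\Phi,0)+O(s(K)).$$
The zero family satisfies the hypothesis of Proposition 1. By Propositions 1 and 3, the right side is $O(b(K))$. ∎

We can now prove the main result.

**Theorem 3.** *Let $A/F_0$ satisfy (a), let $F\supseteq F_0$ be admissible, and let $N\ge1$.*

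1. *If (b) holds, then $A(F(\mu_{N^\infty}))$ is finitely generated.*
2. *If (b′) holds and $F$ is totally real, then $A(F\cdot\mathbb Q(\mu_{N^\infty})^+)$ is finitely generated.*

*In both cases Mazur's conjecture holds for $A/F$ at every prime $p$. Moreover, let $F_n$ be the layers of the cyclotomic $\mathbb Z_p$-extension of $F$. If $p\ne\ell$, then $\mathrm{Sel}_{\ell^\infty}(A/F_n)$ and the $\ell$-primary part of the Tate–Shafarevich group are independent of $n$ for large $n$. If $p=\ell$, the Selmer group over $\bigcup F_n$ is cotorsion with $\mu=0$.*

**Proof.** Enlarge $N$ so that $4\ell\mid N$ and $k_0\subseteq\mathbb Q(\mu_N)$. Put $L_n=FK_n$ in the first case and $L_n=FK_n^+$ in the second, with $K_n$ as in Lemma 1. By that lemma and Theorem 1 or 2, $\dim\mathrm{Sel}_\ell(A/L_n)$ is bounded. Lemma 2 gives assertions 1 and 2. Taking $N$ divisible by $p$ gives Mazur's conjecture.

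With $p\mid N$, each $F_n$ lies in some $L_m$. The group $\mathrm{Gal}(L_m/F_n)$ is a subquotient of $(\mathbb Z/NR^m)^\times$, so it has a bounded number of generators. Hence $\dim\mathrm{Sel}_\ell(A/F_n)$ is bounded, and so is the dimension of its quotient $\mathrm{Sel}_{\ell^\infty}(A/F_n)[\ell]$.

If $p=\ell$, the direct limit of the groups $\mathrm{Sel}_{\ell^\infty}(A/F_n)$ has finite $\ell$-torsion. Its dual is then finitely generated over $\mathbb Z_\ell$, which is the assertion.

If $p\neq\ell$, each of these groups is a direct summand of the next. For large $n$ the complement has no $\ell$-torsion and is therefore zero. The Mordell–Weil groups also stabilise, so the same holds for the $\ell$-primary Tate–Shafarevich groups. ∎

## 6. The case of elliptic curves

Let $E/F_0$ be an elliptic curve, with $F_0$ admissible. Let $\Phi\subset E[\ell]$ have order $\ell$, and suppose that its points are defined over an admissible field. Then (a) holds, because $F_0(E[\ell])$ is cyclic of degree $1$ or $\ell$ over $F_0(\Phi,\mu_\ell)$.

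Suppose also that $\ell=v\bar v$ splits in an imaginary quadratic field $k$, and that
$$E[\ell]_w^0\cap\Phi=0\ \text{ for all }w\mid v,\qquad E[\ell]_w^0=\Phi\ \text{ for all }w\mid\bar v.\tag{3}$$
Then (b) holds for the filtration $0\subset\Phi\subset E[\ell]$, since $C_{v,1}=0$ and $C_{\bar v,2}=0$.

To verify (3) for $\ell\in\{2,3\}$ we use a standard fact. Suppose a Weierstrass equation is integral at $w$ and $c_4$ is a unit. Then the equation is minimal over every extension, and the reduction is ordinary or multiplicative. So $E[\ell]_w^0$ has order $\ell$, and its nonzero points are the $\ell$-torsion points with non-integral coordinates.

**Corollary 1.** *Let $a,b\in\mathbb Z$ satisfy $64b>(4a+1)^2$, and let $E$ be the curve $y^2+xy=x^3+ax^2+bx$. Then $E(F(\mu_{N^\infty}))$ is finitely generated for every $2$-admissible field $F$ and every $N$. The same holds for every quadratic twist of $E$ over $F$.*

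**Proof.** Here $c_4=(4a+1)^2-48b$ is odd. Apart from $(0,0)$, the points of order two have as abscissae the roots $x_1,x_2$ of
$$x^2+(a+\tfrac14)x+b.$$
These generate the imaginary quadratic field $k=\mathbb Q\bigl(\sqrt{(4a+1)^2-64b}\bigr)$, in which $2$ splits. At a prime above $2$, one root has valuation $-2$ and the other is integral.

Complex conjugation exchanges the roots. So $x_1$ is integral at one prime $v\mid 2$ and is not integral at $\bar v$. This is (3) for the subgroup generated by the point with abscissa $x_1$, and Theorem 3 applies. A quadratic twist becomes isomorphic to $E$ over a quadratic extension of $F$, which is again $2$-admissible. ∎

For the next result we use two families, each with the point $P=(0,0)$ of order $\ell$.

| $\ell$ | $E_t$ | $c_4$ | $\Delta$ | $t_0$ |
|---|---|---|---|---|
| $2$ | $y^2+xy=x^3+tx$ | $1-48t$ | $t^2(1-64t)$ | $1/64$ |
| $3$ | $y^2+xy+ty=x^3$ | $1-24t$ | $t^3(1-27t)$ | $1/27$ |

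**Corollary 2.** *Let $\ell\in\{2,3\}$ split as $v\bar v$ in an imaginary quadratic field $k$. Let $t\in k\setminus\{0,t_0\}$ be integral at $v$, with $t-t_0$ integral at $\bar v$. Then $E_t(F(\mu_{N^\infty}))$ is finitely generated for every $\ell$-admissible $F\supseteq k$ and every $N$. These curves include infinitely many $j$-invariants for which $E_t$ has no complex multiplication and is not isogenous over $\overline{\mathbb Q}$ to its conjugate.*

**Proof.** At $v$ the equation is integral, $c_4$ is a unit and $P$ is integral. So $P$ is not in the canonical subgroup.

At $\bar v$, normalise the valuation by $\mathrm{ord}(\ell)=1$. The table gives $\mathrm{ord}(c_4)=-2$ and $\mathrm{ord}(\Delta)\ge-6$, hence $\mathrm{ord}(j)\le0$. A semistable minimal equation over an extension therefore has $c_4$ a unit. It is reached by a change of variables whose scaling factor $u$ has $\mathrm{ord}(u)=-\frac12$.

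Let $W$ be the polynomial defining this minimal equation.

- For $\ell=3$ we have $W_y(P)=u^{-3}t$, of valuation $-\frac32$.
- For $\ell=2$ we have $W_y(P)=0$ and $W_x(P)=-u^{-4}t$, of valuation $-4$.

In both cases $P$ is not integral on the minimal equation. So (3) holds for $\Phi=\langle P\rangle$, and Theorem 3 applies.

Now choose a prime $q\ge5$ that splits as $\mathfrak q\bar{\mathfrak q}$ in $k$. By weak approximation, infinitely many $t$ as above also satisfy $t\equiv0 \bmod\mathfrak q$, with $t$ and $\Delta$ units at $\bar{\mathfrak q}$. For these, $E_t$ has multiplicative reduction at $\mathfrak q$ and its conjugate has good reduction there. This excludes both complex multiplication and an isogeny to the conjugate. ∎

**Corollary 3.** *Let $E/\mathbb Q$ have a rational isogeny of odd prime degree $\ell$ and semistable reduction at $\ell$. There is a sign $\epsilon$ with the following property. For every integer $D$ of sign $\epsilon$, Mazur's conjecture holds at all primes for the quadratic twist $E^D$, over every totally real $\ell$-admissible field.*

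**Proof.** Let $\Phi$ be the kernel of the isogeny. Its points generate an abelian field, so (a) holds for $E$, for $E/\Phi$ and for their quadratic twists.

Good supersingular reduction at $\ell$ would make $E[\ell]$ irreducible. So $E[\ell]_w^0$ has order $\ell$. The places $w\mid\ell$ are all conjugate over $\mathbb Q$, so $\Phi=E[\ell]_w^0$ holds either for all $w$ or for none.

In the second case, replace $E$ by $E/\Phi$ and $\Phi$ by $E[\ell]/\Phi$. The latter is the image of $E[\ell]_w^0$, so it is the canonical subgroup for every $w$. Finite generation is unaffected by isogenies.

Twisting by $D$ preserves the canonical subgroup. It multiplies the action of complex conjugation on $\Phi$ by the sign of $D$. Choose $\epsilon$ to make this action trivial. Then $E^D$ satisfies (b′), and Theorem 3 applies. ∎

## 7. Remarks on the general case

This section contains no further results. It records where the method stops.

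Hypothesis (a) reduces everything to abelian fields. They supply both the bound on class groups and the fact that almost all units are real. For an elliptic curve with large image modulo $\ell$, neither input is available.

A condition like (b) is needed for the Selmer bound itself. Suppose an $\ell$-isogeny of elliptic curves has the canonical subgroup as kernel at *every* prime above $\ell$. Along a totally complex cyclotomic tower, Cassels' product formula then makes the dimension of its Selmer group grow linearly with the degree. Mazur's conjecture predicts that this growth takes place in the Tate–Shafarevich group, and a first descent cannot tell it apart from growth of the rank.

## References

[CS] J. Coates, R. Sujatha, Fine Selmer groups of elliptic curves over $p$-adic Lie extensions, *Math. Ann.* 331 (2005).

[FW] B. Ferrero, L. Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, *Ann. of Math.* 109 (1979).

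[Fr] E. Friedman, Ideal class groups in basic $\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_s}$-extensions of abelian number fields, *Invent. Math.* 65 (1982).

[G] R. Greenberg, Iwasawa theory for elliptic curves, in *Lecture Notes in Math.* 1716 (1999).

[GV] R. Greenberg, V. Vatsal, On the Iwasawa invariants of elliptic curves, *Invent. Math.* 142 (2000).

[HM] Y. Hachimori, K. Matsuno, An analogue of Kida's formula for the Selmer groups of elliptic curves, *J. Algebraic Geom.* 8 (1999).

[I] K. Iwasawa, On the $\mu$-invariants of $\mathbb Z_\ell$-extensions, in *Number Theory, Algebraic Geometry and Commutative Algebra*, Kinokuniya (1973).

[K] K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, *Astérisque* 295 (2004).

[KL] D. Kundu, A. Lei, Growth of $p$-parts of ideal class groups and fine Selmer groups in $\mathbb Z_q$-extensions with $p\ne q$, arXiv:2302.13744.

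[LP] A. Lei, G. Ponsinet, On the Mordell–Weil ranks of supersingular abelian varieties in cyclotomic extensions, arXiv:1807.07604.

[M] B. Mazur, Rational points of abelian varieties with values in towers of number fields, *Invent. Math.* 18 (1972).

[Ri] K. Ribet, Torsion points of abelian varieties in cyclotomic extensions, appendix to N. Katz and S. Lang, *Enseign. Math.* 27 (1981).

[Ro] D. Rohrlich, On $L$-functions of elliptic curves and cyclotomic towers, *Invent. Math.* 75 (1984).

[W] L. Washington, The non-$p$-part of the class number in a cyclotomic $\mathbb Z_p$-extension, *Invent. Math.* 49 (1978).
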